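\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tail}{\overline{\Pi}}

\title{\normalsize\textbf{A SHORT PROOF OF THE CENTRAL LIMIT THEOREM\\ FOR COVERING THE RANGE OF A SUBORDINATOR}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract}
Let $N(t,\delta)$ be the least number of intervals of length at most $\delta$ that cover the range of a subordinator up to time $t$. Barker \cite{barker} proved a central limit theorem (CLT) for $N(t,\delta)$ as $\delta\to0$, for driftless subordinators whose L\'evy measure is infinite and satisfies a growth condition. We give a short, elementary proof. It rests on two facts about the first passage above $\delta$: it comes no later than the first jump larger than $\delta$, and restarting the subordinator from zero can only delay it.

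The proof uses neither the growth condition nor the absence of drift. Consequently the CLT holds exactly when the L\'evy measure is infinite. The same estimates give the order of the error in the normal approximation.

\section{Introduction \& Background}

We study the fluctuations of $N(t,\delta)$, the least number of intervals of length at most $\delta$ whose union contains the range $\{X_s:0\le s\le t\}$ of a subordinator $X$. The growth of $\log N(t,\delta)$ gives the box-counting dimensions of the range, for which see \cite[Chapter 5]{b99}. Savov \cite{savov} found the almost sure growth of $N(t,\delta)$ itself, and Barker \cite{barker} proved a CLT. Our aim is a simpler proof of Barker's theorem.

A subordinator is a non-decreasing process with stationary independent increments, right-continuous paths and $X_0=0$. We write $\mathrm{d}\ge0$ for its drift and $\Pi$ for its L\'evy measure, and put $\tail(x):=\Pi((x,\infty))$. The first passage time above $\delta$, its mean (the renewal function) and its variance are
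\[
T_\delta:=\inf\{s\ge0:X_s>\delta\},\qquad U(\delta):=\E[T_\delta],\qquad \sigma_\delta^2:=\Var(T_\delta).
\]
We work with the usual augmented filtration $(\mathcal F_s)$ of $X$, and write $w_+:=\max(w,0)$ and $w_-:=\max(-w,0)$.

As in \cite{savov}, a greedy covering turns $N(t,\delta)$ into a renewal count whose waiting times are copies of $T_\delta$. As in \cite{barker}, we then apply a third-moment normal approximation to sums of these copies. The difficulty is that the law of $T_\delta$ changes with $\delta$, so its third moment has to be compared with its variance. Barker bounds the third moment by a multiple of $U(\delta)^3$, and is left to prove that $U(\delta)^{7/3}/\sigma_\delta^2\to0$. To do so he shortens the large jumps, applies a lower tail estimate of Jain and Pruitt \cite{jp}, and controls the tilting parameter in that estimate by contradiction.

We bound the centred third moment by $3U(\delta)\sigma_\delta^2$ instead. A much weaker lower bound on the variance is then enough, and a single large jump supplies it. No truncation, tail estimate or comparison of $U$ with the Laplace exponent is needed. Apart from the Poisson law of the jumps and the strong Markov property, the proof uses only Lyapunov's CLT.

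The third-moment bound comes from the fact that $T_\delta$ is \emph{new better than used in expectation}. This property of passage times is well known in reliability theory, as is its use for proving moment inequalities; see \cite{bp,ms}. Savov uses it at an exponential time in the proof of \cite[Lemma 1]{savov}. Our contribution is to combine it with the large-jump bound in this problem.

Section \ref{main} states the results, and Section \ref{proof} contains the whole proof of the CLT. Section \ref{ext}, which is not needed for that proof, gives the converse and the rate of convergence. Numbered results in \cite{barker,savov} refer to the arXiv versions.

\section{Main Results}\label{main}

\subsection{A Central Limit Theorem for $N(t,\delta)$}

We first recall the two earlier theorems, neither of which is used in our proofs. The first is \cite[Theorem 1]{savov}.

\begin{theorem}[Savov, 2014]
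If $\Pi$ is infinite or $\mathrm d>0$, then for each $t>0$, almost surely, $U(\delta)N(t,\delta)\to t$ as $\delta\to0$.
\end{theorem}

The second is \cite[Theorem 2.3]{barker}. That $\Pi$ is infinite is a standing assumption of that paper, which we include in the statement. Put
\[
a(\delta):=U(\delta)^{-1},\qquad b(\delta):=U(\delta)^{-3/2}\sigma_\delta,\qquad I(\delta):=\int_0^\delta\tail(x)\,dx.
\]

\begin{theorem}[Barker, 2017]\label{old}
Suppose that $\Pi$ is infinite, $\mathrm d=0$, and
\begin{equation}\label{growth}
\liminf_{\delta\to0}\frac{I(2\delta)}{I(\delta)}>1.
\end{equation}
Then for each $t>0$, as $\delta\to0$,
\begin{equation}\label{clt}
\frac{N(t,\delta)-t\,a(\delta)}{t^{1/2}\,b(\delta)}\overset{d}{\longrightarrow}\mathcal N(0,1).
\end{equation}
\end{theorem}

We prove the following statement, which contains Theorem \ref{old}.

\begin{theorem}\label{new}
The convergence \eqref{clt} holds for every subordinator with infinite L\'evy measure and every $t>0$.
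\end{theorem}

\begin{remark}
Condition \eqref{growth} is a real restriction. If $\tail(x)=x^{-1}(\log(1/x))^{-2}$ for small $x$, then $I(\delta)=1/\log(1/\delta)$ for small $\delta$, and \eqref{growth} fails. Some variants of Theorem \ref{old} under other regularity conditions, one of them allowing a drift, are outlined in \cite[Remarks 3.7 and 3.8]{barker}.
\end{remark}

\section{Proof of Theorem \ref{new}}\label{proof}

\subsection{Three Lemmas for Theorem \ref{new}}

Since $\Pi$ is infinite, $\tail(\delta)\to\infty$ as $\delta\to0$. Throughout, $\delta$ is small enough that $\tail(\delta)>0$, and we abbreviate $T_\delta$, $U(\delta)$, $\sigma_\delta$ to $T$, $U$, $\sigma$. Define
\[
S_0:=0,\qquad S_{k+1}:=\inf\{s>S_k: X_s-X_{S_k}>\delta\}.
\]
By the strong Markov property, $S_n$ is a sum of $n$ independent copies of $T$. The first lemma expresses the optimality of the greedy covering in \cite{savov}.

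\begin{lemma}\label{cover}
For every $n\ge1$, \ $\{S_n>t\}\subseteq\{N(t,\delta)\le n\}\subseteq\{S_n\ge t\}$.
\end{lemma}

The other two lemmas replace the estimates in \cite[Section 3]{barker}.

\begin{lemma}\label{variance}
All moments of $T$ are finite, $U>0$, and $\sigma^2\ge\frac1{16}\tail(\delta)\,U^3$.
\end{lemma}

\begin{lemma}\label{third}
$\E|T-U|^3\le3U\sigma^2$. In particular, $\sigma\le3U$.
\end{lemma}

We use Lyapunov's CLT \cite[Theorem 27.3]{bill} in the following form. For each $\delta$, let $Y_1,\dots,Y_n$ be iid with mean zero and variance $\sigma^2>0$, where $n$ and the common law may depend on $\delta$. If $\E|Y_1|^3/(\sigma^3\sqrt n)\to0$, then $(Y_1+\dots+Y_n)/(\sigma\sqrt n)$ converges in distribution to $\mathcal N(0,1)$.

\subsection{Proof of Theorem \ref{new}}

\begin{proof}[Proof of Theorem \ref{new}]
Denote the centring and the scale in \eqref{clt} by
\[
m:=t\,a(\delta)=\frac tU,\qquad B:=t^{1/2}b(\delta)=\frac{\sigma\sqrt m}{U}.
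\]
Lemmas \ref{variance} and \ref{third} give
\begin{equation}\label{B}
\tfrac14\big(t\,\tail(\delta)\big)^{1/2}\le B\le3\sqrt m .
\end{equation}
Hence $B\to\infty$, $m\to\infty$ and $B/m\to0$ as $\delta\to0$. Fix $x\in\mathbb R$ and let $n:=\lfloor m+xB\rfloor$. Then $n/m\to1$ and $(n-m)/B\to x$. By Lemma \ref{third},
\begin{equation}\label{lyap}
\frac{\E|T-U|^3}{\sigma^3\sqrt n}\le\frac{3U}{\sigma\sqrt n}=\frac3B\sqrt{\frac mn}\longrightarrow0,
\end{equation}
so $(S_n-nU)/(\sigma\sqrt n)$ converges in distribution to $Z\sim\mathcal N(0,1)$. Moreover, since $t=mU$,
\begin{equation}\label{level}
\frac{t-nU}{\sigma\sqrt n}=-\frac{n-m}{B}\sqrt{\frac mn}\longrightarrow-x.
\end{equation}
Therefore both $\Prob(S_n>t)$ and $\Prob(S_n\ge t)$ tend to $\Prob(Z>-x)=\Prob(Z\le x)$. As $N(t,\delta)$ is an integer, Lemma \ref{cover} now gives
\[
\Prob\Big(\frac{N(t,\delta)-m}{B}\le x\Big)=\Prob\big(N(t,\delta)\le n\big)\longrightarrow\Prob(Z\le x).\qedhere
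\]
\end{proof}

\subsection{Proofs of Lemmas \ref{cover}, \ref{variance}, \ref{third}}

\begin{proof}[Proof of Lemma \ref{cover}]
The $n$ intervals $[X_{S_k},X_{S_k}+\delta]$, $0\le k<n$, cover $\{X_s:s<S_n\}$. This gives the first inclusion.

For the second, suppose that $S_n<t$, and choose times backwards from $s_n:=t$. If $k\ge1$ and $s_k>S_k$, then $X_{s_k}>X_{S_{k-1}}+\delta$. By right-continuity there is then $s_{k-1}\in(S_{k-1},s_k)$ with $X_{s_k}>X_{s_{k-1}}+\delta$. The $n+1$ points $X_{s_0},\dots,X_{s_n}$ of the range are more than $\delta$ apart, so $N(t,\delta)>n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{variance}]
Right-continuity at $0$ gives $T>0$, so $U>0$. The first jump larger than $\delta$ occurs at an exponential time of rate $p:=\tail(\delta)$, and $T$ is at most this time. So $T$ has finite moments, $pU\le1$, and $\Prob(T\le s)\ge1-e^{-ps}$ for $s\ge0$. Since $1-e^{-y}\ge y/2$ on $[0,1]$,
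\[
\sigma^2\ge\frac{U^2}{4}\,\Prob\Big(T\le\frac U2\Big)\ge\frac{U^2}{4}\big(1-e^{-pU/2}\big)\ge\frac{pU^3}{16}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{third}]
Fix $s\ge0$, and let $T'$ be the first passage time above $\delta$ of the restarted process $(X_{s+r}-X_s)_{r\ge0}$. It has the law of $T$ and is independent of $\{T>s\}\in\mathcal F_s$. Since $X_s\ge0$, we have $T\le s+T'$, and hence
\begin{equation}\label{nbue}
\E(T-s)_+\le\E\big[T'\,\mathbf 1_{\{T>s\}}\big]=U\,\Prob(T>s).
\end{equation}
Put $W:=T-U$. The identity $w_+^3=6\int_0^\infty r\,(w-r)_+\,dr$, Tonelli's theorem and \eqref{nbue} with $s=U+r$ give
\[
\E[W_+^3]=6\int_0^\infty r\,\E(W-r)_+\,dr\le6U\int_0^\infty r\,\Prob(W>r)\,dr=3U\,\E[W_+^2].
\]
Also $W_-\le U$, so $\E[W_-^3]\le U\,\E[W_-^2]$. Adding the two bounds gives $\E|W|^3\le3U\sigma^2$. Finally, $\sigma^3\le\E|W|^3$ by Jensen's inequality, so $\sigma\le3U$.
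\end{proof}

\begin{remark}
Lemma \ref{variance} also explains the role of \eqref{growth} in \cite{barker}. Under that condition, $\delta\tail(\delta)\ge I(2\delta)-I(\delta)\ge cI(\delta)$ for some $c>0$ and all small $\delta$. When $\mathrm d=0$, $U(\delta)$ lies between two constant multiples of $\delta/I(\delta)$ \cite[Proposition 1.4]{b99}. Thus $\tail(\delta)U$ is bounded away from zero, and Lemma \ref{variance} gives $\sigma^2\ge c'U^2$. This is the bound for which the Jain--Pruitt estimate is used in \cite{barker}. There too the variance is bounded through the probability of a deviation of order $U$, but the deviation estimated is a late passage, whereas ours is an early one.
\end{remark}

\section{Extensions and Special Cases}\label{ext}

\subsection{Extensions: The Rate of Convergence}

Keep $m$ and $B$ as in Section \ref{proof}. Let $F$ be the distribution function of $(N(t,\delta)-m)/B$, and let $G$ and $\varphi$ be the standard normal distribution function and density. Rates for renewal counts are classical; see Englund \cite{englund}. The point here is that Lemma \ref{third} makes the constants independent of the subordinator.

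\begin{proposition}\label{rate}
There are absolute constants $c,C>0$ such that, whenever $\tail(\delta)>0$ and $B\ge6$,
\[
\frac cB\le\sup_{x\in\mathbb R}|F(x)-G(x)|\le\frac CB\le\frac{4C}{(t\,\tail(\delta))^{1/2}}.
\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{rate}]
The last inequality follows from \eqref{B}. For the first, note that $F$ is constant on some interval of length $1/B$ inside $[-1,1]$, over which $G$ increases by at least $\varphi(1)/B$. So we may take $c=\varphi(1)/2$.

For the middle inequality we use the Berry--Esseen theorem \cite[Section XVI.5]{feller}: the distribution function of a standardised sum of $n$ iid variables differs from $G$ by at most an absolute constant times the Lyapunov ratio, which is the left side of \eqref{lyap}. Below, all implied constants are absolute.

By \eqref{B}, $m\ge B^2/9\ge4$. Let $x_0:=m/(4B)\ge B/36$. For $|x|\le x_0$, put $n:=\lfloor m+xB\rfloor$ and $y:=(n-m)/B$, so that $|n-m|\le m/2$ and $|y-x|\le1/B$. Lemma \ref{cover} and the finite-$\delta$ relations in \eqref{lyap} and \eqref{level} give
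\[
F(x)=G\big(y\sqrt{m/n}\big)+O(1/B).
\]
Now $|\sqrt{m/n}-1|\le|n-m|/m\le9|y|/B$ and $\sqrt{m/n}\ge1/2$, so the mean value theorem gives
\[
\big|G\big(y\sqrt{m/n}\big)-G(x)\big|\le\frac{9y^2\varphi(y/2)+1}{B}=O(1/B).
\]
This proves the bound on $[-x_0,x_0]$. It extends to all $x$ because $F$ and $G$ are monotone and $G(-x_0)=1-G(x_0)=O(1/B)$.
\end{proof}

\subsection{Special Cases: Finite L\'evy Measure}

The one hypothesis of Theorem \ref{new} cannot be removed.

\begin{proposition}\label{finite}
If $\Pi$ is finite and $t>0$, then no deterministic centring and scaling of $N(t,\delta)$ converges in distribution to $\mathcal N(0,1)$ as $\delta\to0$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{finite}]
With probability $q:=e^{-t\,\Pi((0,\infty))}>0$ there is no jump up to time $t$, and the range is the deterministic set $[0,\mathrm dt]$. So for every $\delta$, any centred and scaled version of $N(t,\delta)$ has an atom of mass at least $q$. Its distribution function is then at uniform distance at least $q/2$ from $G$. Since $G$ is continuous, convergence in distribution would force this distance to zero.
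\end{proof}

A non-zero finite L\'evy measure satisfies \eqref{growth}, with limit $2$. So the standing assumption that $\Pi$ is infinite is needed in Theorem \ref{old} as well.

\end{document}
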